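\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cW}{\mathcal W}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Block-diagonalization of semiclassical ODEs at infinity by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short linear proof of the theorem of Lafitte, Williams and Zumbrun that an analytic semiclassical system with spectrally separated blocks decouples exactly on a wedge at infinity. A dimension count supplies solutions with prescribed components vanishing at the vertices of a triangle. A first-derivative test shows that these solutions stay close to coordinate subspaces, and the transformation is read off from them. No Riccati equation or integral equation has to be solved. The same argument covers finite and regular-singular points. We also give brief proofs that locality and analyticity cannot be dispensed with.
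\end{abstract}

\maketitle

\section{Introduction}

High-frequency stability problems for detonations and other traveling waves \cite{LWZ2} lead to systems
\begin{equation}\label{sys}
hW'=B(x,h)W,\qquad B=A+h^p\Theta,\qquad
A=\begin{pmatrix}A_{11}&0\\0&A_{22}\end{pmatrix},\qquad h\to0^+,
\end{equation}
with $W\in\C^N$, $p\ge1$, and blocks of sizes $n$ and $N-n$. An invertible matrix function $T$ is a \emph{conjugator} if $W=TZ$ turns \eqref{sys} into a block-diagonal system $hZ'=DZ$, that is, if
\begin{equation}\label{conj}
hT'+TD=BT,\qquad D=\diag(D_{11},D_{22}).
\end{equation}

The main existence theorem of Lafitte, Williams and Zumbrun \cite[Theorem 1.4]{LWZ} provides a conjugator $T=\Id+O(h^p)$ near $x=+\infty$ when the coefficients are analytic on a wedge and the limiting blocks have disjoint spectra. No gap between real parts is assumed, and Jordan blocks are allowed. Our purpose is to prove this theorem, including its assertions on decay and convergence, by a simpler method. The complete proof is in Sections \ref{s:max}--\ref{s:inf}. The rest of the paper treats companion results and is not needed for it.

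\medskip

{\it Notation.} We use the maximum norm $|Y|=\max_j|Y_j|$ and the induced matrix norm. The first $n$ components of $Y$ form $Y^{\rI}$, and the others form $Y^{\rII}$. Analytic on a closed set means analytic near it. Constants in $\lesssim$ and $O(\cdot)$ are independent of $x$ and $h$. Results of \cite{LWZ} are quoted from its July 2015 arXiv version.

\subsection{Background and previous results}

\subsubsection{The Riccati method}
Decoupling near a finite point is classical; see Sibuya \cite{S} and Wasow \cite{W1,W2}. One eliminates $D$ from \eqref{conj} to get Riccati equations for the off-diagonal blocks of $T$. These are converted to integral equations, each mode being integrated from a base point suited to its exponent, and solved by iteration.

The proof at infinity in \cite{LWZ}, which is the only earlier proof of that theorem known to us, follows this plan. The spectrum of the linearized Riccati operator is split into three groups. One group is integrated from the vertex of the wedge and two along oblique rays from infinity. Three propagator bounds then give a contraction on a space of bounded analytic functions, and further estimates on the integral equation give decay and convergence. Borel--Laplace methods such as \cite{N} yield finer information on related problems, but require analyticity in $h$.

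\subsubsection{Comparison of components}
On the real line there is also a tradition of comparing the sizes of the components of a solution directly. It goes back to Perron, Lettenmeyer \cite{Le} and Hartman--Wintner \cite{HW}, and includes the method of invariant cones (see, e.g., \cite{CJ}). Such arguments order the modes by rate of growth. On a wedge there may be no such order: two eigenvalues with purely imaginary difference exchange places as the direction crosses the real axis.

Lemma \ref{l:max} below is a comparison that needs no ordering. Its ingredients have precedents. Giving each exponent its own base point is the classical device just described, here in the form of a multipoint (Cauchy--Nicoletti) boundary condition. Weighting by an exponential of the distance to a point is familiar from Agmon's estimates \cite{A} and, in additive form, from Ekeland's principle \cite{E}. We have not found the lemma, or this use of it, in the literature.

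\subsection{Main results}

\subsubsection{Exact block-diagonalization}
For $M\ge0$ and $\beta>0$ put
\[
\cW_{M,\beta}=\{x\in\C:\ \Re x\ge M,\ |\Im x|\le\beta\Re x\}.
\]
Let $A$ and $\Theta$ be analytic on $\cW_{M,\beta}$ for $0<h\le h_0$, and suppose that there, for some $\eta>0$,
\begin{equation}\label{hyp}
|A(x,h)-A^+(h)|\lesssim e^{-\eta\Re x},\qquad |A^+(h)|+|\Theta(x,h)|\lesssim1.
\end{equation}

\begin{theorem}[Block-diagonalization at infinity; {\cite[Theorem 1.4]{LWZ}}]\label{t:inf}
Assume \eqref{hyp}, and let the spectra of $A^+_{11}(h)$ and $A^+_{22}(h)$ be separated uniformly in $h$. For every $\beta'\in(0,\beta)$ there is $M'$ such that, for all small $h$, \eqref{sys} has an analytic conjugator on $\cW_{M',\beta'}$ with $|T-\Id|\lesssim h^p$. In the following cases it can be chosen to satisfy a further bound.
\begin{enumerate}
\item[(a)] If $|\Theta_{12}|+|\Theta_{21}|\lesssim e^{-\nu\Re x}$ with $\nu>0$, then $|T-\Id|\lesssim h^pe^{-\nu\Re x}$.
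\item[(b)] If $|\Theta-\Theta^+(h)|\lesssim e^{-\nu\Re x}$ with $0<\nu\le\eta$, then $|T-T^+(h)|\lesssim h^pe^{-\nu\Re x}$ for some $T^+(h)$.
\end{enumerate}
\end{theorem}

\begin{proof}
This occupies Sections \ref{s:max}--\ref{s:inf}.
\end{proof}

The statement is slightly stronger than the original, in which $\beta'$ must be small and the rates in (a) and (b) are unspecified. Dependence on further parameters is treated in Appendix \ref{s:par}. The other two exact decoupling results of \cite{LWZ} follow with little extra work.

\begin{theorem}[Finite point; {\cite[Theorem 1.3]{LWZ}}]\label{t:fin}
Let $A,\Theta$ be analytic in $x$ and continuous in $(x,h)$, for $x$ near $x_*$ and small $h\ge0$. Let the blocks of $A(x_*,0)$ have disjoint spectra. Then, on a fixed neighborhood of $x_*$ and for small $h$, \eqref{conj} has a solution
\[
T=\begin{pmatrix}\Id&h^p\alpha_{12}\\h^p\alpha_{21}&\Id\end{pmatrix},\qquad
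D=A+h^p\diag(d_1,d_2),
\]
with $\alpha_{12},\alpha_{21},d_1,d_2$ bounded, analytic in $x$, and continuous in $h\ge0$.
\end{theorem}

\begin{corollary}[Singular point; {\cite[Corollary 1.5]{LWZ}}]\label{c:sing}
Let $A,\Theta$ be analytic and uniformly bounded on a disk about $z=0$, with the spectra of the blocks of $A(0,h)$ uniformly separated. For small $h$, the system $hz\,dW/dz=(A+h^p\Theta)W$ has a conjugator $\Id+O(h^p)$ which is analytic on a fixed smaller disk slit along the negative axis, and continuous at $0$.
\end{corollary}

Both are proved in Section \ref{s:fin}.

\subsubsection{Counterexamples}
The sharpness of Theorem \ref{t:fin} is tested in \cite{LWZ} on the system
\begin{equation}\label{tri}
hW'=\begin{pmatrix}x+i&h^p\theta(x)\\0&-(x+i)\end{pmatrix}W,\qquad x\in[-L,L].
\end{equation}
Here conjugators are $C^1$ in $x$ and are defined for all small $h$. We call one \emph{bounded} if $|T|+|T^{-1}|\lesssim1$.

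\begin{proposition}[cf.\ {\cite[Corollaries 1.8 and 1.9]{LWZ}}]\label{p:ceg}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\theta$ be analytic on $\{|\Re x|\le L,\ |\Im x|\le1\}$. If $L<1$, then \eqref{tri} has a conjugator $\Id+O(h^p)$. If $L=1$, it has one exactly when $\theta(-i)=0$. If $L>1$, it has one when $t\mapsto\theta(t-i)$ is odd, and otherwise has no bounded conjugator at all.
\item[(ii)] If $\theta\in C^1[-L,L]$ vanishes on an open subinterval but not identically, then \eqref{tri} has no bounded conjugator.
\end{enumerate}
\end{proposition}

\begin{proof}
This is given in Section \ref{s:ceg}.
\end{proof}

Part (ii) includes the $C^\infty$ examples of \cite{LWZ} and needs no Gevrey stationary phase estimate. Part (i) makes two small corrections to the statement there; see Remark \ref{r:corr}. The threshold $L=1$ is the ``bump'' known from delayed Hopf bifurcation \cite[\S2.2]{B}.

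\subsection{Conclusions}
Finding a conjugator amounts to finding two subspaces of the $N$-dimensional solution space. Seen this way, existence is a matter of counting linear conditions, and only one estimate has to be proved. That estimate treats all nonzero exponents alike and holds for every $h>0$. The factor $h^p$ and the exponential decay both come from one rescaling of the unknown. Apart from calculus and the existence of solutions of linear analytic ODEs, the proof of Theorem \ref{t:inf} uses only facts about constant matrices.

\section{A maximum principle and exact local block-diagonalization}

\subsection{The maximum principle}\label{s:max}
Let $\Omega\subset\C$ be a closed triangle, let $\mu_1,\dots,\mu_N\in\C$, and let $g>0$. Suppose that for each $j$ with $\mu_j\ne0$ there is a point $z_j\in\Omega$ such that
\begin{equation}\label{vertex}
\Re\big(\mu_j(z_j-x)\big)\ge g|z_j-x|\qquad\text{for all }x\in\Omega.
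\end{equation}

\begin{lemma}\label{l:max}
Let $h>0$ and $0<\delta\le g/4$. Let $Y:\Omega\to\C^N$ be analytic, with
\[
|hY_j'-\mu_jY_j|\le\delta|Y|\ \text{ for all }j,\qquad Y_j(z_j)=0\ \text{ whenever }\mu_j\neq0.
\]
Then $|Y_j|\le(2\delta/g)|Y|$ at every point of $\Omega$ whenever $\mu_j\ne0$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$, and set
\[
w(x)=e^{-2\delta|x-x_0|/h},\qquad m_j=\max_\Omega w|Y_j|,\qquad m=\max_jm_j.
\]
We may assume $m>0$. If $m_j>0$ is attained at $x$, then $|Y(x)|\le(m/m_j)|Y_j(x)|$. Hence the derivative of $h\log|Y_j|$ at $x$ in a unit direction $\gamma\in\C$ is
\begin{equation}\label{slope}
\Re(\gamma hY_j'/Y_j)\ge\Re(\gamma\mu_j)-\delta m/m_j.
\end{equation}
The one-sided derivative of $h\log w$ is at least $-2\delta$ in every direction, and equals $2\delta$ in the direction of $x_0$ if $x\ne x_0$. By maximality, the sum of the two derivatives is at most $0$ in the direction of any other point of $\Omega$.

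Suppose that $\mu_j\ne0$ and $m_j>0$. Then $x\ne z_j$, and moving toward $z_j$ gives $g-\delta m/m_j-2\delta\le0$. Since $g-2\delta\ge g/2$, we conclude that
\[
m_j\le(2\delta/g)\,m<m\qquad\text{whenever }\mu_j\ne0.
\]
Therefore $m=m_k$ for some $k$ with $\mu_k=0$. If $m_k$ were attained at $x\ne x_0$, moving toward $x_0$ would give $-\delta+2\delta\le0$. So it is attained at $x_0$, and
\begin{equation}\label{peak}
m=|Y(x_0)|.
\end{equation}
Thus $|Y_j(x_0)|\le m_j\le(2\delta/g)|Y(x_0)|$ whenever $\mu_j\ne0$.
\end{proof}

\subsection{Counting solutions}\label{s:count}
Fix $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ with $\lambda_j\ne\lambda_k$ for $j\le n<k$. Call a closed triangle $\Delta$ with vertices $0,v_+,v_-$ \emph{admissible} if, for every nonzero difference $\mu=\lambda_j-\lambda_k$, the function $\Re(\mu x)$ takes distinct values at the three vertices. This excludes only finitely many directions for the sides, so admissible triangles are dense.

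Fix such a triangle, and let $z(\mu)$ be the vertex at which $\Re(\mu x)$ is largest. For a small $g>0$, all the concave functions
\[
x\mapsto\Re\big(\mu(z(\mu)-x)\big)-g|z(\mu)-x|
\]
are nonnegative at the vertices, and hence on $\Delta$. So \eqref{vertex} holds for each $\mu$, \emph{with the same $g$}, on every triangle $\Omega_r=a+r\Delta$, the base point being $a+rz(\mu)$. For fixed $a\in\C$, these triangles increase to a sector $\Omega_\infty$ as $r\to\infty$. Put
\[
\delta=g/(4N),
\]
a number that depends only on $\Lambda$ and $\Delta$.

\begin{proposition}\label{p:space}
Let $0<r\le\infty$ and $h>0$, and let $E$ be analytic on $\Omega_r$ with $|E-\Lambda|\le\delta$. Then $hY'=EY$ has an $n$-dimensional space $V$ of solutions, all of which satisfy $|Y^{\rII}|\le|Y^{\rI}|$ on $\Omega_r$.
\end{proposition}

\begin{proof}
First let $r<\infty$. For each distinct value $\lambda$ among $\lambda_1,\dots,\lambda_n$, let $V_\lambda$ be the space of solutions such that
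\[
Y_j\big(a+rz(\lambda_j-\lambda)\big)=0\qquad\text{whenever }\lambda_j\ne\lambda.
\]
Counting conditions, we see that $\dim V_\lambda$ is at least the multiplicity of $\lambda$. Lemma \ref{l:max}, applied to $e^{-\lambda x/h}Y$ with $\mu_j=\lambda_j-\lambda$, gives
\begin{equation}\label{cone}
|Y_j|\le|Y|/(2N)\qquad\text{for }Y\in V_\lambda,\ \lambda_j\ne\lambda.
\end{equation}

Consider a sum $Y=\sum_\lambda Y^\lambda$, $Y^\lambda\in V_\lambda$, at a point $x$, and let $b=\max_\lambda|Y^\lambda(x)|$. By \eqref{cone}, a largest summand has a component of modulus $b$ with index at most $n$, and each other summand contributes at most $b/(2N)$ to that component. Every summand contributes at most $b/(2N)$ to $Y^{\rII}$. Hence
\begin{equation}\label{sum}
|Y^{\rII}(x)|\le b/2\le|Y^{\rI}(x)|.
\end{equation}
It follows that the sum $V=\sum_\lambda V_\lambda$ is direct, so $\dim V\ge n$. It also follows that $Y\mapsto Y^{\rI}(a)$ is injective on $V$, so $\dim V=n$.

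Now let $r=\infty$. The space just found on $\Omega_l$, $l=1,2,\dots$, is described by an initial condition $Y^{\rII}(a)=K_lY^{\rI}(a)$, with $|K_l|\le1$. Let $K$ be a limit point of the matrices $K_l$, and define $V$ by $Y^{\rII}(a)=KY^{\rI}(a)$. Solutions depend continuously on their initial values, so the inequality passes to the limit at each point of $\Omega_\infty$.
\end{proof}

\subsection{Block-diagonalization at infinity}\label{s:inf}

\begin{proof}[Proof of Theorem \ref{t:inf}]
\emph{Step 1: normalization.} The closure of $\{A^+(h)\}$ is a compact set of block-diagonal matrices whose blocks have disjoint spectra. It is therefore enough to fix $A^0$ in this set and to treat those $h$ for which $A^+(h)$ lies in a small neighborhood of $A^0$.

Put the blocks of $A^0$ in Jordan form, and let $\Lambda$ be the diagonal part. Take $\beta''\in(\beta',\beta)$ and an admissible triangle with $v_\pm$ close to $1\pm i\beta''$. This fixes $\delta$. Rescaling the Jordan basis makes $|A^0-\Lambda|\le\delta/4$. These constant block-diagonal changes of basis affect only the constants in the theorem. For a small enough neighborhood of $A^0$ and large real $a$, \eqref{hyp} gives
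\[
|A-\Lambda|\le\delta/2\quad\text{on }\Omega_\infty\subset\cW_{M,\beta}.
\]
The sector $\Omega_\infty$ contains $\cW_{M',\beta'}$ for large $M'$.

\emph{Step 2: two spaces of solutions.} We have $|\Theta_{12}|,|\Theta_{21}|\le Ce^{-\nu\Re x}$ for some $C>0$, with $\nu=0$ in general and $\nu>0$ in case (a). Set
\[
\kappa(x)=(4C/\delta)\,h^pe^{-\nu x},\qquad W=(Y^{\rI},\kappa Y^{\rII}).
\]
Then \eqref{sys} becomes $hY'=EY$, where
\[
E=A+\begin{pmatrix}h^p\Theta_{11}&\kappa h^p\Theta_{12}\\ \kappa^{-1}h^p\Theta_{21}&h^p\Theta_{22}+h\nu\,\Id\end{pmatrix}.
\]
In the last matrix the lower left block has norm at most $\delta/4$, and the other blocks are $O(h)$. So $|E-\Lambda|\le\delta$ for small $h$. By Proposition \ref{p:space}, \eqref{sys} has an $n$-dimensional space of solutions with $|W^{\rII}|\le|\kappa||W^{\rI}|$ on $\Omega_\infty$. Exchanging the blocks gives an $(N-n)$-dimensional space with $|W^{\rI}|\le|\kappa||W^{\rII}|$.

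\emph{Step 3: the conjugator.} Let the columns of $\Phi$ be a basis of the first space followed by a basis of the second. A solution in the first space with $W^{\rI}(x)=0$ vanishes at $x$, and hence identically. So the block $\Phi_{11}$ is everywhere invertible, and likewise $\Phi_{22}$. Put
\[
\Psi=\diag(\Phi_{11},\Phi_{22}),\qquad
T=\Phi\Psi^{-1}=\begin{pmatrix}\Id&\Phi_{12}\Phi_{22}^{-1}\\ \Phi_{21}\Phi_{11}^{-1}&\Id\end{pmatrix}.
\]
Then $T$ is analytic, and Step 2 says that $|T-\Id|\le|\kappa|$. In particular $T$ is invertible for small $h$. Since $T\Psi=\Phi$ solves \eqref{sys}, equation \eqref{conj} holds with the block-diagonal matrix $D=h\Psi'\Psi^{-1}$. This proves the main assertion and (a).

\emph{Step 4: (b) follows from (a).} Let $B^+=A^++h^p\Theta^+$. Fix a contour enclosing the spectrum of $A^0_{11}$ but not that of $A^0_{22}$. The corresponding spectral projection of $A^+$ is $P_0=\diag(\Id,0)$, so by the resolvent identity that of $B^+$ is $P=P_0+O(h^p)$. As in \cite{K}, the matrix
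\[
T^+=PP_0+(\Id-P)(\Id-P_0)=\Id+O(h^p)
\]
satisfies $T^+P_0=PT^+$. Hence $D^+=(T^+)^{-1}B^+T^+=A^++O(h^p)$ is block-diagonal. Since $\nu\le\eta$,
\[
(T^+)^{-1}BT^+=D^++(T^+)^{-1}(B-B^+)T^+=A+(D^+-A^+)+O(h^pe^{-\nu\Re x}).
\]
This coefficient satisfies the hypotheses of (a). If $\widetilde T$ is the conjugator given by (a), then $T=T^+\widetilde T$ has the required properties.
\end{proof}

\subsection{Finite and singular points}\label{s:fin}

\begin{proof}[Proof of Theorem \ref{t:fin}]
Repeat Steps 1--3 with $A^0=A(x_*,0)$ and $\nu=0$, on a small triangle $\Omega_r$ having $x_*$ in its interior. This gives $T$, with $\alpha_{12},\alpha_{21}$ bounded and analytic. The diagonal blocks of \eqref{conj} give $d_1=\Theta_{11}+h^p\Theta_{12}\alpha_{21}$, and similarly for $d_2$.

For $h>0$, the initial values of $V_\lambda$ form the kernel of a matrix that is continuous in $h$. Its rank is constant, because $\dim V=n$ forces $\dim V_\lambda$ to equal the multiplicity of $\lambda$. So $T$ is continuous for $h>0$. On a smaller neighborhood of $x_*$, Cauchy's estimate bounds $\alpha_{12}'$, and the upper right block of \eqref{conj} gives
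\[
\alpha_{12}A_{22}-A_{11}\alpha_{12}=\Theta_{12}+O(h).
\]
The spectra being disjoint, the linear map on the left is invertible, with inverse continuous up to $h=0$. Hence $\alpha_{12}$ converges uniformly as $h\to0$, and so does $\alpha_{21}$ by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sing}]
As in \cite{LWZ}, set $z=e^{-x}$, so that $hW'=-(A+h^p\Theta)(e^{-x},h)W$. By Schwarz's lemma, $A$ and $\Theta$ differ from their values at $z=0$ by $O(|z|)$. Thus Theorem \ref{t:inf}(b) applies with $\nu=\eta=1$. The resulting wedge contains a half-strip $\{\Re x>M'',\ |\Im x|<\pi\}$, whose image is a slit disk. There $|T-T^+|\lesssim h^p|z|$.
\end{proof}

\section{Counterexamples}\label{s:ceg}

\subsection{Reduction to an integral}
The link between \eqref{tri} and the integral
\[
F(k)=\int_{-L}^Le^{k\phi(y)}\theta(y)\,dy,\qquad \phi(y)=L^2-y^2-2iy,
\]
is due to \cite[Lemma 1.7]{LWZ}. We prove the following version.

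\begin{lemma}\label{l:crit}
Let $\theta\in C^1[-L,L]$. System \eqref{tri} has a conjugator $\Id+O(h^p)$ if and only if $F(1/h)=O(h)$. If it has a bounded conjugator, then $F(1/h)=O(h^{1-p})$.
\end{lemma}

\begin{proof}
Each column of a conjugator is a solution multiplied by a nonvanishing scalar function. The second component of a solution vanishes everywhere or nowhere. So the slope $s=W_1/W_2$ of a column is either identically $\infty$ or satisfies
\begin{equation}\label{s}
(e^{\phi/h}s)'=h^{p-1}e^{\phi/h}\theta.
\end{equation}
Conversely, every solution of \eqref{s} gives a conjugator $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Since $\Re\phi(\pm L)=0$,
\begin{equation}\label{ends}
h^{p-1}|F(1/h)|\le|s(L)|+|s(-L)|,\qquad\text{with equality if }s(-L)=0.
\end{equation}
Thus $s=O(h^p)$ forces $F(1/h)=O(h)$. For the converse take $s(-L)=0$, so that $s(\pm L)=O(h^p)$. For $0\le\pm x\le L$,
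\begin{equation}\label{duh}
s(x)=e^{(\phi(\pm L)-\phi(x))/h}s(\pm L)-h^{p-1}\int_x^{\pm L}e^{(\phi(y)-\phi(x))/h}\theta(y)\,dy.
\end{equation}
The exponentials have modulus at most $1$, and $|\phi'|\ge2$. One integration by parts gives $s=O(h^p)$.

If $T$ is a bounded conjugator, there is a constant $C$ such that at each point some column has $|s|\le C$ and some column has $|s|\ge1/C$. By \eqref{duh}, a column with $|s|\le C$ at either endpoint has $s(0)=O(h^p)$. For small $h$, a column with $|s(0)|\ge1/C$ therefore has $|s|>C$ at both endpoints. The other column then has $|s(\pm L)|\le C$, and \eqref{ends} applies to it.
\end{proof}

\subsection{Analytic coefficients}

\begin{proof}[Proof of Proposition \ref{p:ceg}(i)]
Move the path of integration to the other three sides of the rectangle with corners $\pm L$ and $\pm L-i$. On the vertical sides, $\Re\phi(\pm L-i\tau)=\tau^2-2\tau\le-\tau$ for $0\le\tau\le1$. Hence, as $k\to+\infty$,
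\[
F(k)=e^{k(L^2-1)}\int_{-L}^Le^{-kt^2}\theta(t-i)\,dt+O(1/k).
\]
If $\theta(t-i)$ is odd, the integral vanishes. Otherwise the even part of $\theta(t-i)$ is $ct^{2j}+O(t^{2j+2})$ with $c\ne0$, and the substitution $t=u/\sqrt k$ shows that the integral is asymptotic to $c\,\Gamma(j+\frac12)k^{-j-1/2}$. Here $j=0$ exactly when $\theta(-i)\ne0$. All the assertions now follow from Lemma \ref{l:crit}.
\end{proof}

\begin{remark}\label{r:corr}
The exception for odd functions is missing from \cite[Corollary 1.8]{LWZ}. For example, $\theta=x+i$ admits the constant slope $s=-h^p/2$ on every interval. Also, that corollary is stated for conjugators uniformly bounded in $C^1$. Those constructed above have this property, but necessity at $L=1$ can fail in that larger class. Indeed, for $L=1$ and any analytic $\theta$, \eqref{s}--\eqref{duh} give a slope with $s=O(h^{p-1/2})$ and $s'=O(h^{p-3/2})$, which suffices when $p\ge3/2$. Neither point affects the negative answer in \cite{LWZ} to Wasow's question on global decoupling \cite[p.~89]{W2}: take $\theta=1$ and $L>1$.
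\end{remark}

\subsection{Smooth coefficients}

\begin{proof}[Proof of Proposition \ref{p:ceg}(ii)]
Suppose there is a bounded conjugator. By Lemma \ref{l:crit}, $F$ grows at most polynomially, so $H(\zeta)=\int_0^\infty e^{-k\zeta}F(k)\,dk$ is analytic for $\Re\zeta>0$. For $\Re\zeta>L^2$, Fubini's theorem identifies $H$ with the Cauchy integral
\[
G(\zeta)=\int_{-L}^L\frac{\theta(y)\,dy}{\zeta-\phi(y)}.
\]
The parabolic arc $\phi([-L,L])$ cuts the right half-plane into two components. The function $G$ is analytic on both, and also across the image of an open interval on which $\theta=0$. Hence $G=H$ on both components, and $G$ has no jump anywhere along the open arc. By the Plemelj formula for Cauchy integrals with H\"older density \cite{Mu}, its jump at $\phi(y)$ is $\pm2\pi i\,\theta(y)/\phi'(y)$. So $\theta\equiv0$, a contradiction.
\end{proof}

\appendix

\section{Dependence on parameters}\label{s:par}

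Let the coefficients in Theorem \ref{t:inf} depend on a further parameter $q$, with the hypotheses holding uniformly. The proof is unchanged and gives uniform bounds. Suppose in addition that the coefficients are continuous in $(x,h,q)$, or analytic in $(x,q)$, and that $A^+$ stays in one of the neighborhoods of Step 1. We show that $T$ then has the same regularity for $h>0$. The uniform limit $B^+$ has it, and hence so does $T^+$. Only the choice of a limit point in Proposition \ref{p:space} needs attention, and in fact the whole family converges.

Fix $\lambda$. Multiplying solutions by $e^{-\lambda(x-a)/h}$, we may assume $\lambda=0$. For finite $r$, \eqref{cone} shows that $Y\mapsto c=(Y_k(a))_{\lambda_k=0}$ is an isomorphism on $V_0$, with $|Y(a)|=|c|$. Fix $c$ with $|c|=1$, and let $Y^r$ be the corresponding solution. Its initial value solves a nonsingular $N\times N$ linear system, and so is as regular in the parameters as $E$. By \eqref{peak} with $x_0=a$,
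\[
|Y^r(x)|\le e^{2\delta|x-a|/h}\qquad\text{on }\Omega_r.
\]

Let $r'>r$, and suppose that $U=Y^{r'}-Y^r$ is not zero. Choose $j$ and $x\in\Omega_r$ to maximize $e^{-3\delta|x-a|/h}|U_j(x)|$. At this point \eqref{slope} holds for $U$, with $\mu_j=\lambda_j$ and $m/m_j$ replaced by $1$. If $\lambda_j=0$, then $x\ne a$ because $U_j(a)=0$, and moving toward $a$ gives $3\delta-\delta\le0$, which is false. So $\lambda_j\neq0$. Then $x$ is the vertex $a+rz(\lambda_j)$, since otherwise moving toward that vertex would give $g-4\delta\le0$, whereas $N\ge2$. This vertex is not $a$, for in that case again $U_j(a)=0$. Therefore
\[
|U(a)|\le e^{-3\delta|x-a|/h}|U_j(x)|\le2e^{-\delta r\min(|v_+|,|v_-|)/h}.
\]
So $Y^r(a)$ converges as $r\to\infty$, uniformly in $q$ and $h\le h_0$, and the limit inherits continuity or analyticity. As $\lambda$ varies and $c$ runs through a basis, the limiting solutions remain independent by \eqref{sum}. They form a basis of $V$ with the asserted regularity, which passes to $T=\Phi\Psi^{-1}$.

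\end{document}
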